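\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the Sharp Asymptotics of Optimal Sampling Designs for Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how to choose $n$ observation sites in order to predict, with least mean square error, either a weighted integral of a random field or the field itself. The field lives on a sphere, a closed manifold or a Lipschitz domain of dimension $d$, and its spectrum decays like $|\xi|^{-2s}$, for any real $s>d/2$. We prove that the normalized minimal error converges. The limit is a constant depending only on $d$ and $s$, times an explicit functional of the weight, and the sites of all asymptotically optimal designs have an explicit limiting density. This extends the theory of Sacks and Ylvisaker to every dimension and every order of smoothness. For integration, we evaluate the constant on the line for all $s$, which covers fractional Brownian motion. For rules with nonnegative weights we evaluate it in dimensions $8$ and $24$.

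\begin{itemize}
\item \textbf{Keywords and Phrases:} Optimal Designs, Kriging, Cubature, Spherical Random Fields, High Frequency Asymptotics, Sobolev Spaces

\item \textbf{AMS Classification:} Primary 62K05; Secondary 60G60, 62M40, 65D32, 41A55
\end{itemize}
\end{abstract}

\section{Introduction}

The placement of a limited number of observations of a random field has been studied for sixty years, in spatial statistics, in the design of computer experiments and in numerical analysis; see for instance \cite{sy66,ylv,swmw,ritter} and the references therein. Two criteria have received most of the attention. One is the mean square error in predicting an integral $\int T\rho$ of the field $T$, and the other is the integrated mean square error in predicting $T$ itself. The first is also the squared worst-case error of cubature on the unit ball of a Sobolev space.

The model result is due to Sacks and Ylvisaker \cite{sy66}. For Brownian motion, the least error in predicting $\int_0^1T\rho$ from $n$ values is asymptotic to $\frac1{12}n^{-2}(\int|\rho|^{2/3})^3$, and it is attained by sites with density proportional to $|\rho|^{2/3}$. Extensions to integrated Brownian motions and related processes rest on their local structure and on the theory of splines \cite{sy70,zhen,bc,ritter}. For fractional orders of smoothness, exact asymptotics were obtained for regularly generated designs \cite{stein95a,il}.

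Much less is available for isotropic fields in dimension $d\geq2$. The order of the minimal error is known \cite{was,ritter,bran,bssw}. Exact asymptotics are known for designs built from lattices \cite{sob,stein95b}, and Stein \cite{stein95b} conjectured that the best of his locally lattice designs in the plane are asymptotically optimal among all designs. As far as we are aware, it has remained open whether the normalized minimal error converges at all, and whether optimal sites have a limiting distribution.

Our purpose is to settle these two questions. For both criteria, in every dimension and for every real order of smoothness, we show that the minimal error satisfies
\begin{equation*}
\lim_{n\to\infty}n^{\gamma}e_n(\rho)=K\Big(\int|\rho|^{2/(1+\gamma)}\Big)^{1+\gamma},
\end{equation*}
where $\gamma$ is the known exponent and $K$ depends only on the criterion, the dimension and the smoothness. We also show that asymptotically optimal sites must have limiting density proportional to $|\rho|^{2/(1+\gamma)}$. For integration we compute $K$ on the line, where the value appears to be new for fractional orders. When the cubature weights are required to be nonnegative, we compute the limit on closed manifolds of dimension $8$ and $24$. We do not determine $K$ for unrestricted weights when $d\geq2$, so Stein's conjecture is not decided here; the lower bound it requires is reduced to one inequality for $K$.

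Limits of this shape are familiar from quantization \cite{zador,gruber}, from hypersingular energies \cite{hs} and from compliance problems for second order equations \cite{bsv}. We borrow from those works the scheme of cutting the domain into cells. The difficulty in our case is that the errors made in different cells are correlated, the field being neither Markov nor mixing on a fixed domain.

A similar difficulty appears in the analysis of Mexican needlets by Lan and Marinucci \cite{lm}. They considered a spherical field with angular power spectrum of order $l^{-\alpha}$, and a filter vanishing at the origin like $(-\Delta)^p$. They proved that the filtered coefficients decorrelate if $\alpha<4p+2$ and stay correlated if $\alpha>4p+2$, and they traced the second behaviour to the lowest multipoles. Hence a field of arbitrary smoothness becomes weakly dependent once its low frequencies are damped to a sufficient order.

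We use the filter $\{-\Delta/(\kappa^2-\Delta)\}^{s/2}$, for which $4p=2s=\alpha$. It turns the spectrum $(-\Delta)^{-s}$ into $(\kappa^2-\Delta)^{-s}$, and we prove the resulting decorrelation in the form of an operator inequality. We then show that filtering is free of charge. A sparse net, made of an arbitrarily small fraction of the sites, measures the low frequencies so well that the prediction errors of the original and of the filtered field can no longer be told apart.

The paper is organized as follows. Section 2 describes the fields and the designs and proves the two facts just mentioned. Sections 3 and 4 give the upper and the lower bounds. Section 5 is devoted to the value of the constant, and Section 6 to statistical applications.

\section{Random Fields and Sampling Designs}

\subsection{Random Fields}

Throughout, $M$ is either a closed Riemannian manifold of dimension $d$ or $\R^d$. The set $D\subset M$ is a Lipschitz domain with compact closure, and $D=M$ is allowed when $M$ is closed. We fix a real number $s>d/2$. For $\kappa>0$ we use on $H^s(M)$ and $H^{-s}(M)$ the dual norms
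\begin{equation*}
\|f\|_\kappa=\|(\kappa^2-\Delta)^{s/2}f\|_{L^2},\qquad
\|\lambda\|_{\kappa,*}=\|(\kappa^2-\Delta)^{-s/2}\lambda\|_{L^2}.
\end{equation*}
The same symbols serve on $M$ and on $\R^d$.

Let $\cH$ be the closure in $H^{-s}(M)$ of the span of the point masses $\delta_x$, $x\in\overline D$. It contains $L^2(D)$, and its dual is the space $H^s(D)$ of restrictions to $\overline D$. The norm dual to $\|\cdot\|_{\kappa,*}$ is $N_\kappa(f)=\min\{\|g\|_\kappa:g|_D=f\}$.

Let $T$ be a zero-mean random field on $\overline D$ with finite variance. For a finite combination $\lambda$ of point masses put $\cE(\lambda)=\mathbb E\,\lambda(T)^2$.

\begin{condition}\label{cd}
The form $\cE$ extends continuously to $\cH$, and $\cE(\lambda)>0$ for $\lambda\neq0$. Moreover $\cE(\lambda_n)-\|\lambda_n\|_{1,*}^2\to0$ whenever $\lambda_n\to0$ weakly in $\cH$.
\end{condition}

This holds for isotropic fields on $S^d$ whose angular power spectrum satisfies $C_l>0$ and $l^{2s}C_l\to1$. It holds for Whittle--Mat\'ern fields on closed manifolds (see \cite{kkm}), suitably normalized. It also holds for stationary fields on $\R^d$ with covariance $(2\pi)^{-d}\int e^{ix\cdot\xi}S(\xi)d\xi$ and $|\xi|^{2s}S(\xi)\to1$. In the last case one uses that $\widehat\lambda$ is entire, and that $\widehat{\lambda}_n\to0$ locally uniformly along weakly null sequences.

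Condition \ref{cd} says that $\cE-\|\cdot\|_{1,*}^2$ is a compact form. By Rellich's theorem, so is $\cE-\|\cdot\|_{\kappa,*}^2$ for each fixed $\kappa$. By the Fredholm alternative, $\cE^{1/2}$ is then an equivalent norm on $\cH$. Let $N$ be its dual norm, that is, the reproducing kernel norm of $T$. The inverse of the identity plus a compact operator has the same form, so $N^2-N_\kappa^2$ is compact as well. Ehrling's lemma now gives, for fixed $\kappa,\varepsilon>0$, a constant $C$ such that
\begin{eqnarray}
|N(f)^2-N_\kappa(f)^2|&\leq&\varepsilon N_\kappa(f)^2+C\|f\|_{L^2(D)}^2,\label{ehr1}\\
\cE(\lambda)&\leq&(1+\varepsilon)\|\lambda\|_{\kappa,*}^2+C\|\lambda\|_{H^{-s-1}}^2.\label{ehr2}
\end{eqnarray}

\subsection{Designs}

A design is a finite set $X\subset\overline D$. The error of the best linear predictor of $u(T)$, for $u\in\cH$, is
\begin{equation}
V(X,u)=\min_{w}\cE\Big(u-\sum_{x\in X}w_x\delta_x\Big)=\sup\big\{2u(f)-N(f)^2:f|_X=0\big\},\label{dual}
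\end{equation}
by Hilbert space duality. For $\rho\in L^2(D)$, the two criteria and their exponents are
\begin{align*}
F^{\rm int}(X,\rho)&=V(X,\rho),&\gamma&=2s/d,\\
F^{\rm app}(X,\rho)&=\int_DV(X,\delta_x)\rho(x)^2dx,&\gamma&=2s/d-1.
\end{align*}
Up to the end of Section 4, $F$ stands for either of them. We write
\begin{equation*}
e_n(\rho)=\inf_{|X|\leq n}F(X,\rho),\qquad q=\frac2{1+\gamma},\qquad J(\rho)=\int_D|\rho|^q .
\end{equation*}
Note that $F$ decreases as $X$ grows, and that $F(X,\cdot)^{1/2}$ is a seminorm.

We need the following sampling inequality \cite{alt} (see also \cite{nww}). On a bounded Lipschitz domain of $\R^d$, if $f\in H^s$ vanishes on a set with sufficiently small fill distance $h$, then $\|f\|_{L^2}\leq Ch^s\|f\|_{H^s}$ and $\|f\|_{\infty}\leq Ch^{s-d/2}\|f\|_{H^s}$. Applying it in finitely many charts, we obtain for each large $m$ a \emph{net} $Y_m\subset D$ of at most $m$ points such that
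\begin{equation}
\|f\|_{L^2(D)}^2\leq Cm^{-2s/d}N(f)^2,\qquad \|f\|_\infty^2\leq Cm^{1-2s/d}N(f)^2\qquad\text{if }f|_{Y_m}=0.\label{net}
\end{equation}
Thus $F(Y_m,\rho)\leq Cm^{-\gamma}\|\rho\|_{L^2}^2$, and consequently
\begin{equation}
\big|F(X,\rho)^{1/2}-F(X,\rho')^{1/2}\big|\leq Cm^{-\gamma/2}\|\rho-\rho'\|_{L^2}\qquad\text{if }X\supset Y_m.\label{lip}
\end{equation}

For finite $X\subset\R^d$, let $V_\kappa$ and $F_\kappa$ be defined as $V$ and $F$, with $f$ ranging over $H^s(\R^d)$ and with $\|f\|_\kappa$ in place of $N(f)$. They decrease as $\kappa$ grows. A change of variables gives, for a cube $P$,
\begin{equation}
F_{\kappa/r}(rX+y,\one_{rP+y})=r^{d(1+\gamma)}F_\kappa(X,\one_P).\label{scale}
\end{equation}
The constant in our results is
\begin{equation}
K=\liminf_{k\to\infty}\ k^\gamma\inf\big\{F_1(X,\one_{[0,1]^d}):X\subset\R^d,\ |X|\leq k\big\}.\label{defK}
\end{equation}
It is finite by (\ref{net}), and it is positive by the classical argument, which we recall. Cut the unit cube into at least $2k$ subcubes of side $h\asymp k^{-1/d}$. At least half of them have no site in their interior, and in each of these we place a rescaled bump of height one. By interpolation between integer orders, one bump has $\|f\|_1^2\leq Ch^{d-2s}$ and their sum has $\|f\|_1^2\leq Ch^{-2s}$. Testing (\ref{dual}) with multiples of these functions gives $F_1\geq ck^{-\gamma}$ for both criteria.

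\subsection{Filtering the Low Frequencies}

An $\varepsilon$\emph{-chart} is a volume preserving chart in which the inverse metric satisfies $|g^{ab}-\delta^{ab}|\leq\varepsilon$. Every point lies in one: take normal coordinates, replace $x_1$ by $\int_0^{x_1}\sqrt{\det g}\,dx_1$, and shrink the domain. An $\varepsilon$\emph{-cell} consists of a closed cube $Q$ in such a chart, a larger open cube $U$ in the same chart with $\overline U\subset D$, and a function $\theta\in C_c^\infty(U)$ with $0\leq\theta\leq1$ and $\theta=1$ on $Q$. We identify $U$ with its image in $\R^d$, and we call cells disjoint when the sets $U$ are.

Given $\rho\in L^2(D)$ and $\varepsilon,\tau>0$, we can find finitely many disjoint $\varepsilon$-cells $(Q_i,U_i,\theta_i)$ of diameter at most $\tau$, and numbers $a_i$, such that
\begin{equation}
\rho'=\sum_ia_i\one_{Q_i}\qquad\text{satisfies}\qquad\|\rho-\rho'\|_{L^2}\leq\tau.\label{step}
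\end{equation}
In what follows $\varepsilon$ is small, and the constants in $O(\varepsilon)$ depend only on $d$ and $s$.

The first lemma is a version of the IMS localization formula. Read by duality, it states that for the filtered field the variances of functionals carried by separate cells add up.

\begin{lemma}\label{dec}
(i) Let $\{\chi_j\}$ be a finite family in $C_c^\infty(M)$, or the family of integer translates in $\R^d$ of a function in $C_c^\infty((0,1)^d)$. Assume that $0\leq\chi_j\leq1$ and that the supports are disjoint. Then for all large $\kappa$ and all $f$,
\begin{equation*}
\sum_j\|\chi_jf\|_\kappa^2\leq(1+\varepsilon)\|f\|_\kappa^2.
\end{equation*}
(ii) Fix finitely many disjoint $\varepsilon$-cells. Then for all large $\kappa$, all $f\in H^s(M)$ and all $g_i\in H^s(\R^d)$,
\begin{eqnarray}
\sum_i\|\theta_if\|_{\kappa,\R^d}^2&\leq&(1+O(\varepsilon))\|f\|_{\kappa,M}^2,\label{cut}\\
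\Big\|\sum_i\theta_ig_i\Big\|_{\kappa,M}^2&\leq&(1+O(\varepsilon))\sum_i\|g_i\|_{\kappa,\R^d}^2.\label{glue}
\end{eqnarray}
\end{lemma}

\begin{proof}
Each claim bounds a linear map between two Hilbert scales, generated by $\kappa^2-\Delta$ or by direct sums of copies of it. By interpolation (the Heinz inequality), it is enough to prove the bounds with $s$ replaced by $0$ and by an even integer $2m\geq s$. For $s=0$ they hold with constant one, because the supports are disjoint and the charts preserve volume.

Put $L=(\kappa^2-\Delta)^m$, and assign weight $j+|a|$ to a term $\kappa^j\partial^a$. By the spectral theorem and elliptic regularity, a term of weight at most $2m-1$, applied to $f$, has $L^2$ norm at most $C\kappa^{-1}\|Lf\|_{L^2}$. The commutator $[L,\chi_j]$ consists of such terms, with bounded coefficients supported in the support of $\chi_j$. Hence
\begin{equation*}
\Big(\sum_j\|L\chi_jf\|_{L^2}^2\Big)^{1/2}\leq(1+C\kappa^{-1})\|Lf\|_{L^2},
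\end{equation*}
which proves (i).

On $U_i$, the difference between the operators $L$ of $M$ and of $\R^d$ consists of terms of weight $2m$ with coefficients $O(\varepsilon)$, and terms of lower weight with coefficients bounded on the support of $\theta_i$. So for $g$ supported there, Plancherel's theorem shows that the two versions of $\|Lg\|_{L^2}$ have ratio $1+O(\varepsilon)$ when $\kappa$ is large. Together with (i) on $M$, this gives (\ref{cut}). For (\ref{glue}), the functions $L\theta_ig_i$ have disjoint supports, and we apply the same comparison and then (i) on $\R^d$ to each of them.
\end{proof}

The second lemma compares the original field with the filtered one. In part (ii), $\kappa$ may be as large as a small multiple of $m^{1/d}$.

\begin{lemma}\label{filt}
Assume Condition \ref{cd}.

(i) For all large $\kappa$ and all $f\in H^s(M)$, we have $N(f)^2\leq(1+\varepsilon)\|f\|_\kappa^2$.

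(ii) Let $\theta\in C_c^\infty(D)$, $0\leq\theta\leq1$. There is a constant $C_\varepsilon$ such that for all $\kappa\geq1$, all large $m$ and all $f\in H^s(D)$ vanishing on $Y_m$,
\begin{equation*}
\|\theta f\|_\kappa^2\leq\big(1+\varepsilon+C_\varepsilon\kappa^{2s}m^{-2s/d}\big)N(f)^2.
\end{equation*}
\end{lemma}

\begin{proof}
Part (i) follows from (\ref{ehr1}) with $\kappa=1$, since $N_1(f)\leq\|f\|_\kappa$ and $\|f\|_{L^2}\leq\kappa^{-s}\|f\|_\kappa$.

For (ii), apply Lemma \ref{dec}(i) to the minimal extension of $f$. This gives a fixed $\kappa_0$ with $\|\theta f\|_{\kappa_0}^2\leq(1+\varepsilon)N_{\kappa_0}(f)^2$. For all $t\geq0$ we have $(\kappa^2+t)^s\leq(1+\varepsilon)(\kappa_0^2+t)^s+C_\varepsilon\kappa^{2s}$. Using (\ref{ehr1}) at $\kappa_0$, we obtain
\begin{equation*}
\|\theta f\|_\kappa^2\leq(1+O(\varepsilon))N(f)^2+C_\varepsilon'\kappa^{2s}\|f\|_{L^2(D)}^2.
\end{equation*}
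We conclude by (\ref{net}), after renaming $\varepsilon$.
\end{proof}

\begin{remark}
The low frequencies cannot simply be ignored. The midpoint rule with step $h$ on $[0,1]$ makes an error $h^2/12$ on the function $x^2$. Its mean square error is therefore at least $ch^4$, which is much larger than $h^{2s}$ when $s>2$. The errors in the subintervals have too few vanishing moments, and they add up coherently. This is the counterpart of the negative result in \cite{lm}.
\end{remark}

\section{Asymptotics of optimal designs, I: upper bounds}

We repeat one good Euclidean design over a large number of tiles. Lemma \ref{dec} controls the interaction among the tiles, uniformly in their number.

\begin{theorem}\label{up}
Under Condition \ref{cd}, for every $\rho\in L^2(D)$,
\begin{equation*}
\limsup_{n\to\infty}n^\gamma e_n(\rho)\leq KJ(\rho)^{1+\gamma}.
\end{equation*}
\end{theorem}

\begin{proof}
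We may assume $\rho\neq0$. Fix $\varepsilon,\eta,\tau>0$ and take $\rho'\neq0$ as in (\ref{step}), discarding the cells with $a_i=0$. Let $r_i$ be the side of $Q_i$, and put $p_i=|a_i|^q|Q_i|/J(\rho')$, so that $\sum_ip_i=1$. Choose $\theta\in C_c^\infty(D)$ with $0\leq\theta\leq1$ and $\theta=1$ on all the $U_i$.

Choose $\delta>0$ with $\{1-(1-2\delta)^d\}\|\rho'\|_{L^2}^2\leq\tau^2$. Let $P=[\delta,1-\delta]^d$, and let $\chi\in C_c^\infty((0,1)^d)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ on $P$. Fix $\kappa_1\geq(1-2\delta)^{-1}$ for which Lemma \ref{dec}(i) holds for the translates of $\chi$. By (\ref{scale}) and (\ref{defK}), there are arbitrarily large $k$ and sets $X_0\subset\R^d$ with
\begin{equation}
|X_0|\leq k,\qquad F_{\kappa_1}(X_0,\one_P)\leq(K+\varepsilon)k^{-\gamma}.\label{good}
\end{equation}

For large $n$, divide $Q_i$ into $m_i^d$ tiles of side $\ell_i=r_i/m_i$, where $m_i=\lfloor(np_i/k)^{1/d}\rfloor$. The homothety from the unit cube onto the $j$-th tile of $Q_i$ carries $P$, $\chi$, $X_0$ to $P_{ij}$, $\chi_{ij}$, $X_{ij}$. Our design $X$ consists of the net $Y_m$, with $m=\lfloor\eta n\rfloor$, and of the points of each $X_{ij}$ which lie in the corresponding tile. Thus $|X|\leq(1+\eta)n$. The function $\rho''=\sum_{ij}a_i\one_{P_{ij}}$ satisfies $\|\rho-\rho''\|_{L^2}\leq2\tau$.

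Put $\kappa=\kappa_1\max_i\ell_i^{-1}$. Then $\kappa\to\infty$ as $n\to\infty$, while
\begin{equation*}
\limsup_{n\to\infty}\frac{\kappa^d}{m}\leq\frac{\kappa_1^d}{\eta k}\max_i\frac{p_i}{|Q_i|}.
\end{equation*}
None of $\kappa_1$, $\eta$, $p_i$, $Q_i$, $\theta$ depends on $k$. We can therefore fix $k$ so large that $C_\varepsilon\kappa^{2s}m^{-2s/d}\leq\varepsilon$ in Lemma \ref{filt}(ii) for all large $n$.

Let $f\in H^s(D)$ vanish on $X$, and set $f_{ij}=\chi_{ij}\theta_if\in H^s(\R^d)$. We use in turn Lemma \ref{dec}(i) rescaled by $\ell_i$, the bound $\kappa_1/\ell_i\leq\kappa$, inequality (\ref{cut}) for $\theta f$, and Lemma \ref{filt}(ii). This gives
\begin{equation*}
\sum_{ij}\|f_{ij}\|_{\kappa_1/\ell_i}^2\leq(1+\varepsilon)\sum_i\|\theta_if\|_\kappa^2\leq(1+O(\varepsilon))\|\theta f\|_\kappa^2\leq(1+O(\varepsilon))N(f)^2.
\end{equation*}
The function $f_{ij}$ equals $f$ on $P_{ij}$. It vanishes on all of $X_{ij}$: inside the tile because $f$ does, and outside because $\chi_{ij}$ does. Hence, if $u=\sum u_{ij}$ with $u_{ij}$ a measure carried by $P_{ij}$, formula (\ref{dual}) yields
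\begin{equation*}
V(X,u)\leq(1+O(\varepsilon))\sum_{ij}V_{\kappa_1/\ell_i}(X_{ij},u_{ij}).
\end{equation*}
For integration we take $u=\rho''$. For approximation we take $u=\rho''(x)\delta_x$ and integrate over $x$. In both cases, by (\ref{scale}) and (\ref{good}),
\begin{equation*}
F(X,\rho'')\leq(1+O(\varepsilon))(K+\varepsilon)\sum_ia_i^2|Q_i|\,(\ell_i^d/k)^\gamma.
\end{equation*}
Now $n\ell_i^d/k\to|Q_i|/p_i=J(\rho')|a_i|^{-q}$ and $2-q\gamma=q$. So $n^\gamma$ times the last sum tends to $J(\rho')^{1+\gamma}$. By (\ref{lip}) and the monotonicity of $e_n$,
\begin{equation*}
\limsup_nn^\gamma e_n(\rho)\leq(1+\eta)^\gamma\Big[\big\{(1+O(\varepsilon))(K+\varepsilon)J(\rho')^{1+\gamma}\big\}^{1/2}+C\eta^{-\gamma/2}\tau\Big]^2,
\end{equation*}
where $C$ does not depend on $\varepsilon,\eta,\tau$. Let $\tau\to0$, so that $J(\rho')\to J(\rho)$ because $q<2$. Then let $\eta,\varepsilon\to0$.
\end{proof}

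\section{Asymptotics of optimal designs, II: lower bounds}

We now show that no design does better. To locate the optimal sites at the same time, we charge a variable price for each observation.

\begin{theorem}\label{main}
Under Condition \ref{cd}, for every nonzero $\rho\in L^2(D)$,
\begin{equation*}
\lim_{n\to\infty}n^\gamma e_n(\rho)=KJ(\rho)^{1+\gamma}.
\end{equation*}
Moreover, if $|X_n|\leq n$ and $F(X_n,\rho)/e_n(\rho)\to1$, then $n^{-1}\sum_{x\in X_n}\delta_x$ converges weakly to $J(\rho)^{-1}|\rho(x)|^qdx$.
\end{theorem}

\begin{proof}
We first check that a fixed filter does not lower the constant: for a cube $Q\subset\R^d$ of side $r$ and a fixed $\kappa\geq1/r$,
\begin{equation}
\liminf_{k\to\infty}k^\gamma\inf_{|X|\leq k}F_\kappa(X,\one_Q)\geq K|Q|^{1+\gamma}.\label{fixk}
\end{equation}
By (\ref{scale}) we may take $Q=[0,1]^d$. Apply Lemma \ref{filt}(ii) on the domain $(-1,2)^d$, with $\cE=\|\cdot\|_{1,*}^2$ and with $\theta=1$ on $Q$. It provides a fixed $m$ such that $\|\theta f\|_\kappa^2\leq(1+2\varepsilon)\|f\|_1^2$ whenever $f\in H^s(\R^d)$ vanishes on $Y_m$. Hence $F_1(X\cup Y_m,\one_Q)\leq(1+2\varepsilon)F_\kappa(X,\one_Q)$ for every $X$, and (\ref{fixk}) follows from (\ref{defK}).

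Next, fix finitely many disjoint $\varepsilon$-cells and a large $\kappa$. Let $X$ be a design, and let $g_i\in H^s(\R^d)$ vanish on $X\cap U_i$. Then $f=\sum_i\theta_ig_i$ vanishes on $X$ and equals $g_i$ on $Q_i$. By Lemma \ref{filt}(i) and (\ref{glue}),
\begin{equation}
N(f)^2\leq(1+O(\varepsilon))\sum_i\|g_i\|_\kappa^2.\label{test}
\end{equation}
We insert $f$ in (\ref{dual}), with $u=\rho'$ or $u=\rho'(x)\delta_x$, and optimize over the $g_i$. For both criteria we obtain
\begin{equation}
F(X,\rho')\geq(1-O(\varepsilon))\sum_ia_i^2F_\kappa(X\cap U_i,\one_{Q_i}),\qquad\rho'=\sum_ia_i\one_{Q_i}.\label{super}
\end{equation}

Now let $|X_n|\leq n$, and let $b$ be continuous and positive on $\overline D$. Write
\begin{equation*}
E_n=n^\gamma F(X_n,\rho),\qquad B_n=n^{-1}\sum_{x\in X_n}b(x).
\end{equation*}
We claim that
\begin{equation}
\liminf_n\,(E_n+\gamma KB_n)\geq(1+\gamma)K\int_D|\rho|^qb^{\gamma/(1+\gamma)}.\label{price}
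\end{equation}
We may pass to a subsequence which realizes the lower limit, and assume that $E_n$ is bounded along it. Fix $\varepsilon,\eta,\tau$ and take $\rho'$ as in (\ref{step}), with $L$ cells. Put
\begin{equation*}
X_n'=X_n\cup Y_{\lfloor\eta n\rfloor},\qquad k_i=|X_n'\cap U_i|+\lceil\eta n/L\rceil,\qquad b_i=\inf_{U_i}b.
\end{equation*}
Each $k_i$ tends to infinity. So for large $n$, inequalities (\ref{lip}), (\ref{super}) and (\ref{fixk}) give
\begin{equation*}
\big(E_n^{1/2}+C\eta^{-\gamma/2}\tau\big)^2\geq n^\gamma F(X_n',\rho')\geq(1-O(\varepsilon))K\sum_ia_i^2|Q_i|^{1+\gamma}(k_i/n)^{-\gamma}.
\end{equation*}
For large $n$ we also have $\sum_ib_ik_i/n\leq B_n+3\eta\max b$. The weighted inequality between arithmetic and geometric means gives
\begin{equation*}
a_i^2|Q_i|^{1+\gamma}(k_i/n)^{-\gamma}+\gamma b_ik_i/n\geq(1+\gamma)|a_i|^q|Q_i|\,b_i^{\gamma/(1+\gamma)}.
\end{equation*}
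Summing over $i$, we find
\begin{equation*}
\big(E_n^{1/2}+C\eta^{-\gamma/2}\tau\big)^2+\gamma K(B_n+3\eta\max b)\geq(1-O(\varepsilon))(1+\gamma)K\sum_i|a_i|^q|Q_i|\,b_i^{\gamma/(1+\gamma)}.
\end{equation*}
Let $n\to\infty$, then $\tau\to0$, and finally $\eta,\varepsilon\to0$. This proves (\ref{price}).

Write $J=J(\rho)$. The choice $b\equiv J^{1+\gamma}$ in (\ref{price}) gives $\liminf E_n\geq KJ^{1+\gamma}$. With Theorem \ref{up}, this proves the first statement.

Suppose now that $E_n\to KJ^{1+\gamma}$, and let $\nu$ be a weak limit point of the measures $n^{-1}\sum_{x\in X_n}\delta_x$. Its mass is at most one. Take $b=J^{1+\gamma}(1+t\psi)$, with $\psi$ continuous and $|t|$ small. Dividing (\ref{price}) by $KJ^{1+\gamma}$, we get
\begin{equation*}
1+\gamma+\gamma t\int\psi\,d\nu\geq\frac{1+\gamma}J\int|\rho|^q(1+t\psi)^{\gamma/(1+\gamma)}=1+\gamma+\frac{\gamma t}J\int\psi|\rho|^q+O(t^2).
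\end{equation*}
Since $t$ may have either sign, $\int\psi\,d\nu=J^{-1}\int\psi|\rho|^q$. This identifies $\nu$ and completes the proof.
\end{proof}

\begin{remark}
The limit does not depend on the geometry of $M$, on the boundary of $D$, or on any bounded part of the spectrum. No separation or regularity is assumed of the designs, and no differentiability of the spectrum is needed.
\end{remark}

\section{The value of the constant}

In this Section we consider integration only, so that $\gamma=2s/d>1$. We use the convention $\widehat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx$. For a lattice $\Lambda\subset\R^d$ of covolume one, with dual $\Lambda^*$, put
\begin{equation*}
Z_\Lambda(s)=\sum_{y\in\Lambda^*\setminus\{0\}}|2\pi y|^{-2s}.
\end{equation*}
The next computation is classical (compare \cite{sob,stein95b}). Poisson summation shows that a smoothly weighted lattice rule leaves almost no error at low frequencies.

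\begin{lemma}\label{lat}
Let $u\in C_c^\infty(\R^d)$ and $\mu_h=h^d\sum_{x\in h\Lambda}u(x)\delta_x$. For fixed $\kappa$,
\begin{equation*}
\lim_{h\to0}h^{-2s}\|u-\mu_h\|_{\kappa,*}^2=Z_\Lambda(s)\int u^2.
\end{equation*}
\end{lemma}

\begin{proof}
We have $\widehat\mu_h(\xi)-\widehat u(\xi)=\sum_{y\in\Lambda^*\setminus\{0\}}\widehat u(\xi-2\pi y/h)$. Split $\R^d$ into the Voronoi cells of $2\pi\Lambda^*/h$. Up to an error which is uniformly $O(h^A)$ for every $A$, the sum equals zero on the cell of the origin, and $\widehat u(\xi-2\pi y/h)$ on the cell of $2\pi y/h$. The error is negligible because $(\kappa^2+|\xi|^2)^{-s}$ is integrable. On the cell of $2\pi y/h$ we have $|\xi|\geq\pi|y|/h$, so the result follows by dominated convergence.
\end{proof}

From now on, $\Lambda_d$ denotes $\mathbb Z$, the lattice $E_8$ or the Leech lattice, for $d=1,8,24$ respectively. We call weights \emph{admissible} if they are arbitrary real numbers when $d=1$, and nonnegative when $d=8,24$.

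The matching lower bound is a weighted form of the linear programming bound of Cohn and Kumar \cite{ck}, integrated over scales as in \cite{ps}. On the line, signed weights are handled by an inequality of Vyb\'{\i}ral \cite{vyb}.

\begin{lemma}\label{lp}
Let $d\in\{1,8,24\}$, let $u\in C_c^\infty(\R^d)$ be nonnegative and nonzero, and fix $\kappa$. Let $\mu_k$ have at most $k$ atoms, lying in a fixed bounded set, with admissible weights. Then
\begin{equation*}
\liminf_{k\to\infty}k^\gamma\|u-\mu_k\|_{\kappa,*}^2\geq Z_{\Lambda_d}(s)\Big(\int u\Big)^{2\gamma}\Big(\int u^2\Big)^{1-\gamma}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $j=1$ if $d=1$ and $j=2$ otherwise, and define $G_t$ by $\widehat G_t(\xi)=e^{-t|\xi|^j}$. For each $t>0$ we shall produce a continuous, even, integrable function $\Psi$ such that
\begin{equation}
\widehat\Psi\leq\widehat G_t,\qquad\Psi(0)-\widehat\Psi(0)=\sum_{y\in\Lambda_d^*\setminus\{0\}}\widehat G_t(2\pi y),\label{cert1}
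\end{equation}
and such that, for any $k$ points and any admissible weights,
\begin{equation}
\sum_{a,b}w_aw_b\Psi(x_a-x_b)\geq\frac{\Psi(0)}k\Big(\sum_aw_a\Big)^2.\label{cert2}
\end{equation}
By Poisson summation, the identity in (\ref{cert1}) holds if $\Psi=0$ on $\Lambda_d\setminus\{0\}$ and $\widehat\Psi=\widehat G_t$ on $2\pi\Lambda_d^*\setminus\{0\}$.

For $d=8,24$ we use the auxiliary functions by which Cohn, Kumar, Miller, Radchenko and Viazovska \cite{ckmrv} prove universal optimality. For every Gaussian $G_t$ they construct a radial Schwartz function $\phi$ with $\phi\leq G_t$ and $\widehat\phi\geq0$, such that $\phi=G_t$ on $\Lambda_d\setminus\{0\}$ and $\widehat\phi=0$ on $2\pi\Lambda_d^*\setminus\{0\}$. Then $\Psi=G_t-\phi$ satisfies (\ref{cert1}). Since $\Psi\geq0$, we obtain (\ref{cert2}) by dropping the terms with $a\neq b$ and applying the Cauchy--Schwarz inequality.

For $d=1$ we have $G_t(x)=t/\{\pi(t^2+x^2)\}$, and we take
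\begin{equation*}
\Psi(x)=c\,G_t(x)\Big(\frac{\sin\pi x}{\pi x}\Big)^2,\qquad c=\Big(\frac{\pi t}{\sinh\pi t}\Big)^2.
\end{equation*}
The last factor of $\Psi$ is the characteristic function of the triangular law $\omega$ on $[-2\pi,2\pi]$, and $\int e^{t\zeta}d\omega(\zeta)=1/c$. Hence, for $\xi\geq0$,
\begin{equation*}
\widehat\Psi(\xi)=c\int e^{-t|\xi-\zeta|}d\omega(\zeta)\leq c\int e^{-t(\xi-\zeta)}d\omega(\zeta)=e^{-t\xi},
\end{equation*}
with equality when $\xi\geq2\pi$. This gives (\ref{cert1}). Furthermore $\Psi=\Psi(0)|g|^2$, where
\begin{equation*}
g(x)=\frac t{t-ix}\cdot\frac{\sin\pi x}{\pi x}
\end{equation*}
is a product of two characteristic functions. So $g(x_a-x_b)=\langle v_a,v_b\rangle$ for some unit vectors $v_a\in\mathbb C^k$. As in \cite{vyb}, the Hermitian $k\times k$ matrix $A=\sum_aw_av_av_a^*$ satisfies $\operatorname{tr}A^2\geq(\operatorname{tr}A)^2/k$, and this is (\ref{cert2}).

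We turn to the lower bound. Passing to a subsequence, we may assume that the lower limit is a finite limit. Then $\lambda_k=u-\mu_k\to0$ in $H^{-s}$, and in particular $\mu_k(\R^d)\to\int u$. Define $h$ by $kh^d=(\int u)^2/\int u^2$, and set $\Psi_h=h^{-d}\Psi(\cdot/h)$. By (\ref{cert1}) and (\ref{cert2}),
\begin{eqnarray*}
\frac1{(2\pi)^d}\int|\widehat\lambda_k(\xi)|^2\widehat G_t(h\xi)d\xi&\geq&\lambda_k(\Psi_h*\lambda_k)\\
&\geq&\frac{\Psi(0)\mu_k(\R^d)^2}{kh^d}-2\mu_k(\Psi_h*u)+\int u\,(\Psi_h*u).
\end{eqnarray*}
Since $\Psi_h*u\to\widehat\Psi(0)u$ in $H^s$, the right-hand side converges to
\begin{equation}
\{\Psi(0)-\widehat\Psi(0)\}\int u^2=\sum_{y\neq0}\widehat G_t(2\pi y)\int u^2.\label{onet}
\end{equation}

For $R>0$ put
\begin{equation*}
S_R(\xi)=\frac1{\Gamma(2s/j)}\int_0^Rt^{2s/j-1}\widehat G_t(\xi)dt.
\end{equation*}
This function is bounded, and it increases to $|\xi|^{-2s}$ as $R\to\infty$. Therefore, for fixed $R$ and small $h$, we have $h^{2s}S_R(h\xi)\leq(1+\varepsilon)(\kappa^2+|\xi|^2)^{-s}$ for all $\xi$. By (\ref{onet}) and Fatou's lemma in the variable $t$,
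\begin{equation*}
(1+\varepsilon)\liminf_kh^{-2s}\|\lambda_k\|_{\kappa,*}^2\geq\sum_{y\neq0}S_R(2\pi y)\int u^2.
\end{equation*}
Let $R\to\infty$ and $\varepsilon\to0$, and substitute the value of $h$.
\end{proof}

\begin{theorem}\label{line}
For integration, $K\leq Z_\Lambda(s)$ for every $d$ and every lattice $\Lambda$ of covolume one. If $d=1$, then for every real $s>1/2$
\begin{equation*}
K=\frac{2\zeta(2s)}{(2\pi)^{2s}}.
\end{equation*}
\end{theorem}

\begin{proof}
Take $D=(-1,2)^d$ and $\cE=\|\cdot\|_{1,*}^2$. Let $u$ be smooth, with $0\leq u\leq1$, equal to one on $[0,1]^d$ and supported in $(-\delta,1+\delta)^d$. By Theorem \ref{main}, $n^\gamma e_n(u)\to KJ(u)^{1+\gamma}$. The rule of Lemma \ref{lat} has at most $(1+2\delta+o(1))^dh^{-d}$ nodes, so this limit is at most $(1+2\delta)^{2s}Z_\Lambda(s)\int u^2$. When $d=1$, Lemma \ref{lp} bounds it from below. Letting $\delta\to0$ gives both statements.
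\end{proof}

Let $e_n^+$ be the least value of $\cE(1-\sum_xw_x\delta_x)$ over all rules with at most $n$ nodes and nonnegative weights.

\begin{theorem}\label{pos}
Let $D=M$ be a closed manifold of dimension $d=8$ or $d=24$, and assume Condition \ref{cd}. Then for every real $s>d/2$
\begin{equation*}
\lim_{n\to\infty}n^{2s/d}e_n^+=Z_{\Lambda_d}(s)\operatorname{vol}(M)^{1+2s/d}.
\end{equation*}
\end{theorem}

\begin{proof}
Fix $\varepsilon,\eta,\tau$, and choose $L$ disjoint $\varepsilon$-cells with $\operatorname{vol}(M\setminus\bigcup Q_i)\leq\tau^2$. Fix also a large $\kappa$, and write $Z=Z_{\Lambda_d}(s)$.

We start with the lower bound. For nonnegative weights, (\ref{dual}) remains true with the constraint $f|_X\leq0$, by duality for convex cones. If $g_i\leq0$ on $X\cap U_i$, then $f=\sum_i\theta_ig_i$ satisfies this constraint, and $\int f=\sum_i\int\theta_ig_i$. By (\ref{test}), the error of any nonnegative rule on $X$ is thus at least
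\begin{equation*}
(1-O(\varepsilon))\sum_i\min_{\mu}\|\theta_i-\mu\|_{\kappa,*}^2,
\end{equation*}
where the $i$-th minimum is over nonnegative measures on $X\cap U_i$.

Let $|X|\leq n$ and $k_i=|X\cap U_i|+\lceil\eta n/L\rceil$. Since $\gamma>1$ and $\theta_i^2\leq\theta_i$, we have $(\int\theta_i)^{2\gamma}(\int\theta_i^2)^{1-\gamma}\geq|Q_i|^{1+\gamma}$. By Lemma \ref{lp} and H\"older's inequality, for large $n$ the error is at least
\begin{equation*}
(1-O(\varepsilon))Z\sum_i|Q_i|^{1+\gamma}k_i^{-\gamma}\geq(1-O(\varepsilon))Z\,\frac{(\operatorname{vol}(M)-\tau^2)^{1+\gamma}}{\{(1+2\eta)n\}^\gamma}.
\end{equation*}
Letting $\tau,\eta,\varepsilon\to0$ gives the lower bound.

For the upper bound, integrate each $\theta_i$ by the rule of Lemma \ref{lat}, with lattice $\Lambda_d$ and step $h$. The weights are nonnegative, and there are at most $(\operatorname{vol}(M)+o(1))h^{-d}$ nodes in all. Let $\lambda_i$ be the error functionals and $\lambda=\sum_i\lambda_i$. Apply (\ref{cut}) with cutoffs equal to one on the supports of the $\theta_i$, increasing $\kappa$ if necessary. By duality,
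\begin{equation*}
\|\lambda\|_{\kappa,*}^2\leq(1+O(\varepsilon))\sum_i\|\lambda_i\|_{\kappa,*}^2.
\end{equation*}
Lemma \ref{lat} with $s+1$ in place of $s$ shows that $\|\lambda\|_{H^{-s-1}}=O(h^{s+1})$. Hence (\ref{ehr2}) and Lemma \ref{lat} give
\begin{equation*}
\limsup_{h\to0}h^{-2s}\cE(\lambda)\leq(1+O(\varepsilon))Z\operatorname{vol}(M).
\end{equation*}

The remainder $\rho_0=1-\sum_i\theta_i$ is smooth and nonnegative, and $\|\rho_0\|_{L^2}\leq\tau$. Split it by a partition of unity subordinate to a finite atlas of bounded volume preserving charts, chosen independently of $\varepsilon,\eta,\tau$. Integrate each piece by the lattice rule with step $h/\eta$. This uses at most $C\eta^dh^{-d}$ further nodes, again with nonnegative weights. By Lemma \ref{lat}, it adds at most $(C\tau+o(1))(h/\eta)^s$ to the root mean square error. Therefore
\begin{equation*}
\limsup_nn^\gamma e_n^+\leq(\operatorname{vol}(M)+C\eta^d)^\gamma\Big[\big\{(1+O(\varepsilon))Z\operatorname{vol}(M)\big\}^{1/2}+C\eta^{-s}\tau\Big]^2.
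\end{equation*}
Let $\tau\to0$, and then $\eta,\varepsilon\to0$.
\end{proof}

\begin{remark}
For $d=8$ the constant is $Z_{E_8}(s)=240\,(8\pi^2)^{-s}\zeta(s)\zeta(s-3)$. The proof of Theorem \ref{pos} applies without change to any lattice which admits the auxiliary functions $\phi$ for all Gaussians. We do not know whether negative weights can lower the constant when $d\geq2$.
\end{remark}

\section{Statistical Applications}

Consider first an isotropic field on $S^2$ with $C_l>0$ and $C_l\sim Gl^{-\alpha}$, $\alpha>2$. Suppose that it can be observed only in a Lipschitz region $D$, as happens when part of the sky is masked. Theorem \ref{main} applies with $s=\alpha/2$. To recover a linear functional $\int_DT\rho$, for instance a masked needlet coefficient, the least mean square error is asymptotic to
\begin{equation*}
GK^{\rm int}n^{-\alpha/2}\Big(\int_D|\rho|^{4/(\alpha+2)}\Big)^{1+\alpha/2},
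\end{equation*}
and the sites must follow the density proportional to $|\rho|^{4/(\alpha+2)}$. To reconstruct the map over $D$, the least integrated error is asymptotic to $GK^{\rm app}n^{1-\alpha/2}|D|^{\alpha/2}$, and the sites must be equidistributed. Thus the only feature of the spectrum which enters the optimal density is the exponent $\alpha$.

The results also cover L\'evy's fractional Brownian field $B$ on $\R^d$, with index $H\in(0,1)$, when $0\in\overline D$. Put $s=H+d/2$, normalize $B$ to have spectral density $|\xi|^{-2s}$, and let $T$ be the sum of $B$ and an independent standard Gaussian constant. Then
\begin{equation*}
\cE(\lambda)=\widehat\lambda(0)^2+(2\pi)^{-d}\int|\widehat\lambda(\xi)-\widehat\lambda(0)|^2|\xi|^{-2s}d\xi
\end{equation*}
satisfies Condition \ref{cd}. The error for $B$ on a design $X$ lies between the errors for $T$ on $X\cup\{0\}$ and on $X$, so Theorem \ref{main} holds for $B$ as well. For $H=1/2$, this turns the order estimates of \cite{was} into asymptotic equalities. On the line the answer is fully explicit.

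\begin{corollary}
Let $B$ be fractional Brownian motion on $[0,1]$, with $\mathbb E(B(x)-B(y))^2=|x-y|^{2H}$, $0<H<1$, and let $\rho\in L^2[0,1]$. The least mean square error in predicting $\int_0^1B\rho$ from $n$ values of $B$ satisfies
\begin{equation*}
\lim_{n\to\infty}n^{2H+1}e_n(\rho)=-\zeta(-2H)\Big(\int_0^1|\rho|^{1/(H+1)}\Big)^{2H+2}.
\end{equation*}
\end{corollary}

\begin{proof}
The spectral density is $\Gamma(2H+1)\sin(\pi H)|\xi|^{-2H-1}$. Apply Theorems \ref{main} and \ref{line} with $s=H+1/2$, together with the functional equation
\begin{equation*}
-\zeta(-2H)=2(2\pi)^{-2H-1}\sin(\pi H)\Gamma(2H+1)\zeta(2H+1).
\end{equation*}
\end{proof}

For $H=1/2$ we recover the constant $1/12$ of \cite{sy66}.

By (\ref{dual}), $F^{\rm int}(X,\rho)^{1/2}$ is also the worst-case error of the best cubature formula with nodes $X$ on the unit ball of $N$. Hence Theorem \ref{main} gives the sharp asymptotics of optimal cubature with free nodes in $H^s$, for which the bounds in \cite{bran,bssw} are sharp up to constant factors. Theorem \ref{pos} gives the exact constant for positive formulas on $S^8$ and $S^{24}$.

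Finally, in the plane, Theorem \ref{line} bounds $K^{\rm int}$ by $Z_\Lambda(s)$ for the triangular lattice $\Lambda$. By Theorem \ref{main}, the reverse inequality would give the lower bound needed for the conjecture in \cite{stein95b}, for all weight functions and domains at once. We leave this inequality open, together with the value of $K^{\rm app}$.

\begin{thebibliography}{99}

\bibitem{alt} Arcang\'eli, R., L\'opez de Silanes, M.C. and Torrens, J.J. (2007) An extension of a bound for functions in Sobolev spaces, with applications to $(m,s)$-spline interpolation and smoothing, \emph{Numer. Math.} 107, 181--211.

\bibitem{bc} Benhenni, K. and Cambanis, S. (1992) Sampling designs for estimating integrals of stochastic processes, \emph{Ann. Statist.} 20, 161--194.

\bibitem{bran} Brandolini, L., Choirat, C., Colzani, L., Gigante, G., Seri, R. and Travaglini, G. (2014) Quadrature rules and distribution of points on manifolds, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 13, 889--923.

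\bibitem{bssw} Brauchart, J.S., Saff, E.B., Sloan, I.H. and Womersley, R.S. (2014) QMC designs: optimal order quasi Monte Carlo integration schemes on the sphere, \emph{Math. Comp.} 83, 2821--2851.

\bibitem{bsv} Buttazzo, G., Santambrogio, F. and Varchon, N. (2006) Asymptotics of an optimal compliance-location problem, \emph{ESAIM Control Optim. Calc. Var.} 12, 752--769.

\bibitem{ck} Cohn, H. and Kumar, A. (2007) Universally optimal distribution of points on spheres, \emph{J. Amer. Math. Soc.} 20, 99--148.

\bibitem{ckmrv} Cohn, H., Kumar, A., Miller, S.D., Radchenko, D. and Viazovska, M. (2022) Universal optimality of the $E_8$ and Leech lattices and interpolation formulas, \emph{Ann. of Math.} 196, 983--1082.

\bibitem{gruber} Gruber, P.M. (2004) Optimum quantization and its applications, \emph{Adv. Math.} 186, 456--497.

\bibitem{hs} Hardin, D.P. and Saff, E.B. (2005) Minimal Riesz energy point configurations for rectifiable $d$-dimensional manifolds, \emph{Adv. Math.} 193, 174--204.

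\bibitem{il} Istas, J. and Laredo, C. (1997) Estimating functionals of a stochastic process, \emph{Adv. in Appl. Probab.} 29, 249--270.

\bibitem{kkm} Korte-Stapff, M., Karvonen, T. and Moulines, \'E. (2024) Smoothness estimation for Whittle--Mat\'ern processes on closed Riemannian manifolds, arXiv:2401.00510.

\bibitem{lm} Lan, X. and Marinucci, D. (2009) On the dependence structure of wavelet coefficients for spherical random fields, \emph{Stochastic Process. Appl.} 119, 3749--3766.

\bibitem{nww} Narcowich, F.J., Ward, J.D. and Wendland, H. (2005) Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting, \emph{Math. Comp.} 74, 743--763.

\bibitem{ps} Petrache, M. and Serfaty, S. (2020) Crystallization for Coulomb and Riesz interactions as a consequence of the Cohn--Kumar conjecture, \emph{Proc. Amer. Math. Soc.} 148, 3047--3057.

\bibitem{ritter} Ritter, K. (2000) \emph{Average-Case Analysis of Numerical Problems}, Lecture Notes in Mathematics 1733, Springer.

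\bibitem{swmw} Sacks, J., Welch, W.J., Mitchell, T.J. and Wynn, H.P. (1989) Design and analysis of computer experiments, \emph{Statist. Sci.} 4, 409--423.

\bibitem{sy66} Sacks, J. and Ylvisaker, D. (1966) Designs for regression problems with correlated errors, \emph{Ann. Math. Statist.} 37, 66--89.

\bibitem{sy70} Sacks, J. and Ylvisaker, D. (1970) Designs for regression problems with correlated errors III, \emph{Ann. Math. Statist.} 41, 2057--2074.

\bibitem{sob} Sobolev, S.L. and Vaskevich, V.L. (1997) \emph{The Theory of Cubature Formulas}, Kluwer.

\bibitem{stein95a} Stein, M.L. (1995) Predicting integrals of stochastic processes, \emph{Ann. Appl. Probab.} 5, 158--170.

\bibitem{stein95b} Stein, M.L. (1995) Locally lattice sampling designs for isotropic random fields, \emph{Ann. Statist.} 23, 1991--2012.

\bibitem{vyb} Vyb\'{\i}ral, J. (2020) A variant of Schur's product theorem and its applications, \emph{Adv. Math.} 368, 107140.

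\bibitem{was} Wasilkowski, G.W. (1993) Integration and approximation of multivariate functions: average case complexity with isotropic Wiener measure, \emph{Bull. Amer. Math. Soc.} 28, 308--314.

\bibitem{ylv} Ylvisaker, D. (1975) Designs on random fields, in \emph{A Survey of Statistical Design and Linear Models}, North-Holland, 593--607.

\bibitem{zador} Zador, P.L. (1982) Asymptotic quantization error of continuous signals and the quantization dimension, \emph{IEEE Trans. Inform. Theory} 28, 139--149.

\bibitem{zhen} Zhensykbaev, A.A. (1981) Monosplines of minimal norm and the best quadrature formulae, \emph{Russian Math. Surveys} 36(4), 121--180.

\end{thebibliography}

\end{document}
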